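\documentclass[twoside,a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\proten}{{\widehat{\otimes}}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Dual Banach algebras: a direct route from injectivity to
Connes-amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Daws's theorem that a unital dual Banach algebra is
Connes-amenable if and only if it is injective.  Representing a triangular
algebra on a reflexive space turns any weak$^*$-continuous derivation into a
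commutator.  A quasi-expectation then moves the implementing operator into the
given bimodule.  The argument needs no virtual diagonals, no duality theory of
interpolation spaces and no transfinite induction.  We include proofs of the
representation theorem and of the converse implication, so that only standard
functional analysis is assumed.
\end{abstract}

{\small\noindent
\emph{Keywords:} dual Banach algebra, Connes-amenability, injectivity,
quasi-expectation, triangular algebra}

{\small\noindent
2020 \emph{Mathematics Subject Classification:}
46H25, 47L10 (primary), 46B10, 46H15, 47B47.}

\section{Introduction}

Connes showed that amenable von Neumann algebras are injective, and Bunce and
Paschke \cite{BP} reproved this by means of \emph{quasi-expectations}, which are
bounded projections that respect a bimodule structure.  Runde observed in
\cite{Runde1} that their construction of a quasi-expectation onto a commutant
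works for any Connes-amenable dual Banach algebra.  Daws
\cite[Theorem~6.13]{Daws} proved the converse: if all the unital
weak$^*$-continuous representations of a unital dual Banach algebra on reflexive
spaces admit quasi-expectations, then the algebra is Connes-amenable.  Our
purpose is to give a simpler proof of this equivalence, which is
Theorem~\ref{main} below.

Our notation is mostly that of \cite{Daws}.  The dual of a Banach space $E$ is
$E'$, and $\mc B(E,F)$ is the space of bounded operators from $E$ to $F$.  A
Banach algebra $\mc A$ with a specified predual $\mc A_*$ is a \emph{dual Banach
algebra} if its product is weak$^*$-continuous in each variable.  We regard
$\mc A_*$ as a closed subspace of $\mc A'$.  It is a left $\mc A$-module for the
action given by $\ip{b}{a\cdot\phi}=\ip{ba}{\phi}$.  A \emph{representation} is a
bounded homomorphism $\mc A\to\mc B(E)$.  Representations and module actions are
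assumed to be contractive, or unital, only where we say so.

The dual $X$ of a Banach $\mc A$-bimodule $X_*$ is \emph{normal} if the maps
$a\mapsto a\cdot x$ and $a\mapsto x\cdot a$ are weak$^*$-continuous for every
$x\in X$.  A bounded linear map $D:\mc A\to X$ is a \emph{derivation} if
$D(ab)=a\cdot D(b)+D(a)\cdot b$, and is \emph{inner} if
$D(a)=a\cdot x-x\cdot a$ for some $x\in X$.  The algebra $\mc A$ is
\emph{Connes-amenable} when, for every normal dual bimodule $X$, all
weak$^*$-continuous derivations $\mc A\to X$ are inner.

Daws reaches Connes-amenability through Runde's characterisation of it by
$\sigma WC$-virtual diagonals \cite[Theorem~4.8]{Runde2}.  These are functionals
on a certain space of bilinear forms on $\mc A$.  He factorises those forms,
using a weak compactness criterion from \cite{DawsSemi} and the duality of
interpolation spaces \cite[Proposition~6.7, Theorem~6.8]{Daws}.  He then builds a
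module by transfinite induction, and identifies the functionals with bimodule
maps over its commutant \cite[Lemma~6.10, Theorem~6.11]{Daws}.  Choi, Samei and
Stokke \cite{CSS} describe the same passage through diagonals, and we know of no
earlier proof which avoids it.

We work instead with the derivation $D:\mc A\to X$ itself.  The theorem that
dual Banach algebras act faithfully on reflexive spaces is applied to the
triangular algebra $\mc A\oplus X$.  This makes $X$ a weak$^*$-closed bimodule of
operators, and gives $D$ the form $a\mapsto a\cdot T-T\cdot a$ for an operator $T$
which need not lie in $X$.  A quasi-expectation turns $T$ into a module map
$T^\natural$, so $T-T^\natural$ also implements $D$.  The main point,
Proposition~\ref{correct}, is that $T-T^\natural$ does lie in $X$.

That proposition, and its use together with the triangular algebra, are the
contribution of this paper.  Sections~2 and~3 and Proposition~\ref{easy} consist
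of known material, which we credit and prove where it appears.

\section{Basic properties of normal modules}\label{basic}

In this section we fix a dual Banach algebra $\mc A$ and collect some routine
constructions.

Let $E$ and $F$ be reflexive Banach spaces.  We give $\mc B(E,F)$ the
weak$^*$-topology coming from the projective tensor product $F'\proten E$ (see
\cite[Chapter~2]{Ryan}).  For $T\in\mc B(E,F)$, let
$T^\infty:\ell^2(E)\to\ell^2(F)$ act as $T$ in each coordinate.  Each element of
$F'\proten E$ is a sum $\sum_n\mu_n\otimes\xi_n$ with
$\sum_n\|\mu_n\|\|\xi_n\|<\infty$, and we may rescale so that
$\|\mu_n\|=\|\xi_n\|$.  Hence every weak$^*$-continuous functional on
$\mc B(E,F)$ has the form
\begin{equation}\label{functional}
T\mapsto\sum_n\ip{\mu_n}{T\xi_n}=\ip{\mu}{T^\infty\xi}
\end{equation}
for some $\xi\in\ell^2(E)$ and $\mu\in\ell^2(F')=\ell^2(F)'$.

By a \emph{normal reflexive module} we mean a reflexive Banach left
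$\mc A$-module $E$ whose representation $\pi_E:\mc A\to\mc B(E)$ is
weak$^*$-continuous.  Since $\mc A_*$ is norm-closed in $\mc A'$, formula
\eqref{functional} shows that $\pi_E$ is weak$^*$-continuous exactly when all the
\emph{coefficients}
\[ a\mapsto\ip{\mu}{a\cdot\xi}\qquad(\xi\in E,\ \mu\in E') \]
belong to $\mc A_*$.  For the same reason, it is enough to test $\xi$ and $\mu$
from sets with dense linear span.  It follows that closed submodules and
quotients of normal reflexive modules are normal and reflexive.  So is the
$\ell^2$-sum of any set of such modules which is \emph{uniformly bounded},
meaning that $\sup_E\|\pi_E\|<\infty$.

For normal reflexive modules $E$ and $F$, we make $\mc B(E,F)$ a bimodule by
\[ a\cdot T=\pi_F(a)T,\qquad T\cdot a=T\pi_E(a). \]
We call $T$ a \emph{module map} if $a\cdot T=T\cdot a$ for all $a\in\mc A$.

We need two ways of enlarging $\mc A$.  The unitisation
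$\mc A^\flat=\mc A\oplus_1\mathbb C$ is a dual Banach algebra with predual
$\mc A_*\oplus_\infty\mathbb C$, and its unit has norm one.  Next, let $X$ be a
normal dual bimodule.  We can make its actions contractive by giving $X_*$ the
equivalent norm
\[ \phi\mapsto\sup\{\|a\cdot\phi\cdot b\| : a,b\in\mc A^\flat,\
\|a\|,\|b\|\leq1\}. \]
The \emph{triangular algebra} $\mc A\ltimes X$ is then the Banach space
$\mc A\oplus_1X$ with product
\[ (a,x)(b,y)=(ab,\ a\cdot y+x\cdot b). \]
Each of $ab$, $a\cdot y$ and $x\cdot b$ is weak$^*$-continuous in either factor,
because $X$ is dual and normal.  Thus $\mc A\ltimes X$ is a dual Banach algebra
with predual $\mc A_*\oplus_\infty X_*$.  If $D:\mc A\to X$ is a
weak$^*$-continuous derivation, then $a\mapsto(a,D(a))$ is a weak$^*$-continuous
homomorphism into $\mc A\ltimes X$.  This way of viewing derivations is
classical; for dual Banach algebras, see \cite{EHR} and \cite[Section~3]{CSS}.

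\section{Representations for dual Banach algebras}

Here we prove Daws's representation theorem \cite[Corollary~3.8]{Daws}, which
builds on work of Young \cite{Young} and Kaijser \cite{Kai}.  As in
\cite[Theorem~3.6]{Daws}, we use the construction of Davis, Figiel, Johnson and
Pe\l czy\'nski \cite{DFJP}.  We include their argument for reflexivity.

\begin{lemma}\label{dfjp}
Let $\mc A$ be a dual Banach algebra with a unit $e$ of norm one, and let
$\phi\in\mc A_*$ have norm one.  There are a left submodule $E_\phi$ of
$\mc A_*$, not necessarily closed, and a norm $|\cdot|$ making $E_\phi$ a
contractive normal reflexive module, such that $\phi\in E_\phi$, $|\phi|\leq1$
and $\|\psi\|\leq|\psi|$ for all $\psi\in E_\phi$.
\end{lemma}
\begin{proof}
For $n\geq1$ and $\psi\in\mc A_*$, put
\[ \|\psi\|_n=\inf_{b\in\mc A}\big(2^{-n}\|b\|+2^n\|\psi-b\cdot\phi\|\big),
\qquad |\psi|=\Big(3\sum_{n\geq1}\|\psi\|_n^2\Big)^{1/2}, \]
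and let $E_\phi=\{\psi:|\psi|<\infty\}$.  Directly from the definition,
\[ 2^{-n}\|\psi\|\leq\|\psi\|_n\leq2^n\|\psi\|,\qquad
\|a\cdot\psi\|_n\leq\|a\|\|\psi\|_n,\qquad \|\phi\|_n\leq2^{-n}. \]
As $3\sum_n4^{-n}=1$, we obtain $\|\psi\|\leq|\psi|$,
$|a\cdot\psi|\leq\|a\||\psi|$ and $|\phi|\leq1$.

Up to the factor $\sqrt3$, the space $E_\phi$ is the closed subspace of constant
sequences in the $\ell^2$-sum of the spaces $(\mc A_*,\|\cdot\|_n)$.  So it is
complete.  A functional on $E_\phi$ extends to this sum, and the extension is the
norm limit of its truncations to finitely many coordinates.  Each truncation acts
on $E_\phi$ as an element of $\mc A$.  Therefore
\begin{equation}\label{dense}
\text{the functionals }\psi\mapsto\ip{c}{\psi},\ c\in\mc A,
\text{ are norm-dense in }E_\phi'.
\end{equation}

The map $b\mapsto b\cdot\phi$ is weak$^*$-to-weak continuous from $\mc A$ to
$\mc A_*$, so $W=\{b\cdot\phi:\|b\|\leq1\}$ is weakly compact.  Let $K$ be the
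closed unit ball of $E_\phi$.  It is convex and norm-closed in $\mc A_*$, since
$|\cdot|$ is a supremum of continuous norms, and so it is weakly closed there.
If $\psi\in K$ then $\|\psi\|_n<1$, whence
\[ K\subseteq2^nW+\{\lambda\in\mc A':\|\lambda\|\leq2^{-n}\}\qquad(n\geq1). \]
The sets on the right are weak$^*$-compact in $\mc A'$, and their intersection
lies in $\mc A_*$.  So the weak$^*$-closure of $K$ in $\mc A'$ lies in $\mc A_*$,
and hence equals $K$.  Thus $K$ is $\sigma(\mc A_*,\mc A)$-compact.  By
\eqref{dense}, this topology agrees on $K$ with the weak topology of $E_\phi$,
and so $E_\phi$ is reflexive.

Finally, the coefficients $a\mapsto\ip{c}{a\cdot\psi}=\ip{ca}{\psi}$ are
weak$^*$-continuous, so $E_\phi$ is normal by \eqref{dense}.
\end{proof}

\begin{theorem}[Daws]\label{rep}
Every dual Banach algebra $\mc A$ has an isometric, weak$^*$-continuous
representation $\pi$ on a reflexive Banach space.  Such a representation takes
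weak$^*$-closed subspaces to weak$^*$-closed subspaces.
\end{theorem}
\begin{proof}
Passing to $\mc A^\flat$ if necessary, we may assume that $\mc A$ has a unit $e$
of norm one.  Let $\pi$ be the representation on the $\ell^2$-sum of all the
modules $E_\phi$.  It is contractive and weak$^*$-continuous.  It is isometric
because
\[ \|\pi(a)\|\geq|a\cdot\phi|\geq\|a\cdot\phi\|\geq|\ip{e}{a\cdot\phi}|
=|\ip{a}{\phi}|\qquad(\phi\in\mc A_*,\ \|\phi\|=1). \]
If $Y\subseteq\mc A$ is a weak$^*$-closed subspace, then the unit ball of
$\pi(Y)$ is the image of that of $Y$, and so is weak$^*$-compact.  By the
Krein--\v Smulian theorem, $\pi(Y)$ is weak$^*$-closed.
\end{proof}

\section{Connes-amenability and injectivity}

For a representation $\pi:\mc A\to\mc B(E)$, we write $\pi(\mc A)^c$ for the
commutant of its range, that is, the algebra of module maps on $E$.

\begin{definition}
A \emph{quasi-expectation} for $\pi$ is a bounded linear projection $\mc Q$ of
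$\mc B(E)$ onto $\pi(\mc A)^c$ which satisfies
\[ \mc Q(RTS)=R\mc Q(T)S\qquad(R,S\in\pi(\mc A)^c,\ T\in\mc B(E)). \]
A dual Banach algebra has \emph{property} (Q) if each of its weak$^*$-continuous
representations on a reflexive Banach space has a quasi-expectation.  Following
\cite[Definition~6.12]{Daws}, a unital dual Banach algebra is \emph{injective} if
this holds for those representations which are unital.
\end{definition}

We begin with the easier implication.  The argument is that of Bunce and Paschke
\cite[Theorem~3]{BP}; see also \cite[Theorem~5.1]{Runde1}.

\begin{proposition}\label{easy}
A Connes-amenable dual Banach algebra has property \textup{(Q)}.
\end{proposition}
\begin{proof}
Let $\pi:\mc A\to\mc B(E)$ be a weak$^*$-continuous representation, with $E$
reflexive.  The space $\mc B(\mc B(E))=(\mc B(E)\proten E'\proten E)'$ is a dual
bimodule for the actions
\[ (a\cdot\Phi)(T)=\pi(a)\Phi(T),\qquad(\Phi\cdot a)(T)=\Phi(T)\pi(a). \]
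It is normal, as pairing $a\cdot\Phi$ or $\Phi\cdot a$ with an elementary tensor
gives a coefficient of $E$.  Let $X$ consist of the $\pi(\mc A)^c$-bimodule maps
$\Phi$ with $\Phi(I_E)=0$.  This is a weak$^*$-closed sub-bimodule, and hence is
itself a normal dual bimodule.

Let $\mathrm{id}$ be the identity map of $\mc B(E)$.  The weak$^*$-continuous
derivation $a\mapsto a\cdot\mathrm{id}-\mathrm{id}\cdot a$ takes values in $X$, so
it equals $a\mapsto a\cdot\Phi-\Phi\cdot a$ for some $\Phi\in X$.  Put
$\mc Q=\mathrm{id}-\Phi$.  Then $a\cdot\mc Q=\mc Q\cdot a$ for all $a$, which says
that $\mc Q$ maps into $\pi(\mc A)^c$.  Also $\mc Q$ is a $\pi(\mc A)^c$-bimodule
map fixing $I_E$, so it fixes each element of $\pi(\mc A)^c$.
\end{proof}

For the converse, we place several modules in one direct sum, so that module maps
between them become elements of a commutant.  This device is also used in the
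proof of \cite[Theorem~6.11]{Daws}.

\begin{lemma}\label{natural}
Let $\mc A$ have property \textup{(Q)}, and let $\mc E$ be a uniformly bounded
set of normal reflexive modules.  To each $T\in\mc B(E,F)$, where $E,F\in\mc E$,
we can assign a module map $T^\natural\in\mc B(E,F)$ in such a way that:
\begin{enumerate}
\item[(a)] $T^\natural=T$ if $T$ is a module map;
\item[(b)] $(RTS)^\natural=RT^\natural S$ whenever $S:E_0\to E$ and $R:F\to F_0$
are module maps with $E_0,F_0\in\mc E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a quasi-expectation $\mc Q$ for the $\ell^2$-sum of the members of $\mc E$.
The coordinate inclusions $J_E$ and projections $P_E$ are module maps, and hence
so is
\[ T^\natural=P_F\,\mc Q(J_FTP_E)\,J_E. \]
If $T$ is a module map, then $\mc Q$ fixes $J_FTP_E$, which gives (a).  For (b),
apply $\mc Q$ to
\[ J_{F_0}RTSP_{E_0}=(J_{F_0}RP_F)(J_FTP_E)(J_ESP_{E_0}), \]
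noting that the two outer factors lie in the commutant.
\end{proof}

We come to the main step.  Its final paragraph is the amplification argument
familiar from von Neumann's bicommutant theorem; compare \cite{BS} and
\cite[Lemma~2.3]{DawsBi}.

\begin{proposition}\label{correct}
Let $\mc A$ have property \textup{(Q)}, let $E$ and $F$ be normal reflexive
modules, and let $V$ be a weak$^*$-closed sub-bimodule of $\mc B(E,F)$.  Suppose
that $T\in\mc B(E,F)$ satisfies $a\cdot T-T\cdot a\in V$ for all $a\in\mc A$.
Then there is a module map $U:E\to F$ with $T-U\in V$.
\end{proposition}
\begin{proof}
Let $\mc E$ consist of $E$, $F$, $\ell^2(E)$ and $\ell^2(F)$, together with all
closed submodules of $\ell^2(E)$ and all quotients of $\ell^2(F)$ by closed
submodules.  Each of these has a representation of norm at most
$\max(\|\pi_E\|,\|\pi_F\|)$.  Apply Lemma~\ref{natural}, and put $U=T^\natural$.
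Write $\iota_n$ for the $n$th coordinate inclusion of $E$ in $\ell^2(E)$, or of
$F$ in $\ell^2(F)$.  By (b),
\[ (T^\infty)^\natural\iota_n=(T^\infty\iota_n)^\natural
=(\iota_nT)^\natural=\iota_nU\qquad(n\geq1), \]
and so $(T^\infty)^\natural=U^\infty$.

Fix $\xi\in\ell^2(E)$, and define norm-closed subspaces
\[ N=\overline{\{S^\infty\xi:S\in V\}}\subseteq\ell^2(F),\qquad
M=\{\eta\in\ell^2(E):S^\infty\eta\in N\ \ (S\in V)\}. \]
Then $N$ is a submodule because $\mc A\cdot V\subseteq V$, and $M$ is a submodule
because $V\cdot\mc A\subseteq V$.  Clearly $\xi\in M$.  Let $j:M\to\ell^2(E)$ be
the inclusion and $q:\ell^2(F)\to\ell^2(F)/N$ the quotient map, so that
$qS^\infty j=0$ for every $S\in V$.  Taking $S=a\cdot T-T\cdot a$ shows that
$qT^\infty j$ is a module map.  By (a) and (b),
\[ qT^\infty j=(qT^\infty j)^\natural=q(T^\infty)^\natural j=qU^\infty j. \]
Evaluating at $\xi$, we find that $(T-U)^\infty\xi\in N$.

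Now take any weak$^*$-continuous functional which vanishes on $V$, and write it
as $S\mapsto\ip{\mu}{S^\infty\xi}$ using \eqref{functional}.  Then $\mu$
annihilates the space $N$ associated with this $\xi$, so the functional vanishes
at $T-U$.  Since $V$ is weak$^*$-closed, the Hahn--Banach theorem gives
$T-U\in V$.
\end{proof}

\begin{theorem}[Daws]\label{main}
A dual Banach algebra $\mc A$ is Connes-amenable if and only if it has property
\textup{(Q)}.  When $\mc A$ is unital, these conditions hold if and only if
$\mc A$ is injective.
\end{theorem}
\begin{proof}
One implication is Proposition~\ref{easy}.  Suppose that $\mc A$ has property
(Q), and let $D:\mc A\to X$ be a weak$^*$-continuous derivation into a normal dual
bimodule.  Renorm $X$ as in Section~\ref{basic}, and let
$\pi:\mc A\ltimes X\to\mc B(G)$ be given by Theorem~\ref{rep}.  Define two normal
reflexive $\mc A$-modules $E$ and $F$, both with underlying space $G$, by
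\[ \pi_E(a)=\pi(a,0),\qquad\pi_F(a)=\pi(a,D(a)). \]
The map $\rho:X\to\mc B(E,F)$ given by $\rho(x)=\pi(0,x)$ is one-to-one and has
weak$^*$-closed range.  It is a bimodule homomorphism, since
\[ (a,D(a))(0,x)=(0,a\cdot x),\qquad(0,x)(a,0)=(0,x\cdot a). \]
Let $T:E\to F$ be the identity operator of $G$.  Then
\[ a\cdot T-T\cdot a=\pi_F(a)-\pi_E(a)=\rho(D(a))\qquad(a\in\mc A). \]
Proposition~\ref{correct}, with $V=\rho(X)$, provides $x\in X$ such that
$T-\rho(x)$ is a module map.  Consequently
\[ \rho(D(a))=a\cdot\rho(x)-\rho(x)\cdot a=\rho(a\cdot x-x\cdot a)
\qquad(a\in\mc A). \]
Thus $D$ is inner, and $\mc A$ is Connes-amenable.

It remains to check that an injective algebra $\mc A$, with unit $e$, has
property (Q), the converse being trivial.  The idempotent $\pi_E(e)$ splits a
normal reflexive module $E$ as $E_1\oplus E_0$, where $E_1$ is unital and $\mc A$
acts as zero on $E_0$.  The commutant consists of the block-diagonal operators in
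$\pi_{E_1}(\mc A)^c\oplus\mc B(E_0)$.  So if $\mc Q_1$ is a quasi-expectation for
$\pi_{E_1}$, then
\[ \begin{pmatrix}T_{11}&T_{10}\\T_{01}&T_{00}\end{pmatrix}\mapsto
\begin{pmatrix}\mc Q_1(T_{11})&0\\0&T_{00}\end{pmatrix} \]
is a quasi-expectation for $\pi_E$.
\end{proof}

\begin{remark}
In \cite{Daws} the unit has norm one, and injectivity is applied only to an
isometric representation.  That formally weaker hypothesis suffices here too.  A
unital normal reflexive module $E$ becomes contractive under the equivalent norm
$\xi\mapsto\sup_{\|a\|\leq1}\|a\cdot\xi\|$.  Its $\ell^2$-sum with the unital
module built in Theorem~\ref{rep} is then isometric.  A quasi-expectation for
this sum yields one for $E$, namely the map $T\mapsto T^\natural$ from the proof
of Lemma~\ref{natural}.
\end{remark}

The transfinite inductions in \cite[Lemma~6.10]{Daws} and
\cite[Proposition~3.2]{DawsBi} produce a module which contains, as summands,
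certain modules built from its own vectors.  In Proposition~\ref{correct} only
vectors of $\ell^2(E)$ are tested, and the new summands never have to be tested
in their turn.  This is why one enlargement is enough.

\begin{thebibliography}{99}

\bibitem{BS} D. P. Blecher and B. Solel, A double commutant theorem for operator
algebras, \emph{J. Operator Theory} 51 (2004), 435--453.

\bibitem{BP} J. W. Bunce and W. L. Paschke, Quasi-expectations and amenable von
Neumann algebras, \emph{Proc. Amer. Math. Soc.} 71 (1978), 232--236.

\bibitem{CSS} Y. Choi, E. Samei and R. Stokke, Extension of derivations, and
Connes-amenability of the enveloping dual Banach algebra, \emph{Math. Scand.} 117
(2015), 258--303.

\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe\l czy\'nski,
Factoring weakly compact operators, \emph{J. Funct. Anal.} 17 (1974), 311--327.

\bibitem{DawsSemi} M. Daws, Connes-amenability of bidual and weighted semigroup
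algebras, \emph{Math. Scand.} 99 (2006), 217--246.

\bibitem{Daws} M. Daws, Dual Banach algebras: representations and injectivity,
\emph{Studia Math.} 178 (2007), 231--275; arXiv:math/0604372.

\bibitem{DawsBi} M. Daws, A bicommutant theorem for dual Banach algebras,
arXiv:1001.1146.

\bibitem{EHR} M. Eshaghi Gordji, F. Habibian and A. Rejali, Module extensions of
dual Banach algebras, arXiv:math/0611774.

\bibitem{Kai} S. Kaijser, On Banach modules I, \emph{Math. Proc. Cambridge
Philos. Soc.} 90 (1981), 423--444.

\bibitem{Runde1} V. Runde, Amenability for dual Banach algebras, \emph{Studia
Math.} 148 (2001), 47--66.

\bibitem{Runde2} V. Runde, Dual Banach algebras: Connes-amenability, normal,
virtual diagonals, and injectivity of the predual bimodule, \emph{Math. Scand.}
95 (2004), 124--144.

\bibitem{Ryan} R. A. Ryan, \emph{Introduction to Tensor Products of Banach
Spaces}, Springer, London, 2002.

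\bibitem{Young} N. J. Young, Periodicity of functionals and representations of
normed algebras on reflexive spaces, \emph{Proc. Edinburgh Math. Soc.} 20 (1976),
99--120.

\end{thebibliography}

\end{document}
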